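# LIMIT PROFILES FOR A ONE-DIMENSIONAL COAGULATION-FRAGMENTATION PROCESS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the coagulation-fragmentation process of Bernardin and Toninelli on $\{0,\dots,L\}$, which is reversible for a pinning model with parameter $\lambda$ and exponent $\rho\in(0,1)$. For every $\lambda\neq1$ we find the limit of the total variation distance from equilibrium. For $\lambda>1$, on the time scale $L^\rho$, it is the tail of the extinction time of a self-similar fragmentation. In particular there is no cutoff. The spectral gap in this phase is bounded away from zero. For $\lambda<1$ there is cutoff at a multiple of $\log L$, with a window of order one and a Gumbel profile. At $\lambda=1$ the dynamics is strictly slower than in either phase.

## CONTENTS

1. Introduction
2. The model
3. Results
4. Monotonicity
5. Localized phase
6. Delocalized phase
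7. The critical point

Appendix A. On the law of the extinction time

## 1. INTRODUCTION

For a random system of merging and splitting fragments, one would like to know how long equilibration takes and which event completes it. These questions are delicate when the fragments have a geometry and only neighbors may merge. Bernardin and Toninelli [2] introduced a one-dimensional model of this kind. Its fragments are the gaps between particles on $\{0,\dots,L\}$, and the particles follow the heat bath dynamics of a homogeneous pinning model, which has a phase transition at $\lambda=1$.

They proved that the mixing time satisfies
$$cL^\rho\le T_{\rm mix}\le CL^\rho(\log L)^C\quad(\lambda>1),\qquad (1-o(1))\log L\le T_{\rm mix}\le(\log L)^C\quad(\lambda<1).$$
They conjectured that the true orders are $L^\rho$ and $\log L$, and asked whether the relaxation time diverges for $\lambda>1$. We prove both conjectures and show that the relaxation time stays bounded. More precisely, we identify the whole limiting curve of the distance from equilibrium in each phase. The transition at $\lambda=1$ turns out to separate a regime with cutoff from a regime without it.

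Up to a bounded modification of the rates, the model is one of Spitzer's reversible nearest particle systems [15]. For those systems, Griffeath and Liggett [8] located the survival threshold, Liggett [11] proved a spectral gap in the supercritical phase on $\mathbb Z$, and Mountford [13] proved exponential convergence in the subcritical phase. On finite intervals, Mountford and Sweet [14] studied critical relaxation, and Chen, Liu and Zhang [4] studied extinction times. Our bound on the relaxation time for $\lambda>1$ is an adaptation of Liggett's argument. We know of no earlier improvement of the mixing time bounds of [2]. Cutoff results for finite-range spin systems, such as [12], do not apply here, because the rates depend on arbitrarily distant sites.

## 2. THE MODEL

**2.1. The equilibrium measure.** Fix $\rho\in(0,1)$ and $\lambda>0$, and let $K(j)=C_Kj^{-1-\rho}$ be a probability on $\{1,2,\dots\}$. A configuration is a set $\eta\subset\{1,\dots,L-1\}$ of particles. Two more particles are frozen at $0$ and $L$. The *gaps* are the intervals between consecutive particles. Set $Z_0=1$ and
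$$\pi_L(\eta)=\frac1{Z_L}\prod_{\text{gaps }I}\lambda K(\text{length of }I),$$
so that $\pi_L(x\in\eta)=Z_xZ_{L-x}/Z_L$. Positive constants $c,C$ may depend on $\lambda,\rho$ and change from line to line. The following facts are classical; see [7, Chap. 2 and App. A] and [2, Th. 1].

**Theorem 1.**

- *For $\lambda>1$, let $F>0$ be such that $q(j)=\lambda K(j)e^{-Fj}$ is a probability. Then $u(n)=e^{-Fn}Z_n$ is the renewal sequence of $q$, and $u(n)\to u_\infty>0$. The measure $\pi_L$ is the law of this renewal process conditioned to visit $L$.*
- *For $\lambda<1$, $Z_n\sim\lambda(1-\lambda)^{-2}K(n)$.*
- *For $\lambda=1$, $Z_n\sim cn^{\rho-1}$.*

**2.2. The dynamics.** For $l,r\in[1,\infty]$ put
$$\omega(l,r)=\Big(\frac1l+\frac1r\Big)^{1+\rho},\qquad b(l,r)=\frac{\lambda C_K\,\omega(l,r)}{1+\lambda C_K\,\omega(l,r)}.$$
For $A\subset\mathbb Z$, let $b_z(A)=b(l,r)$, where $l,r$ are the distances from $z$ to the nearest points of $A\setminus\{z\}$ on its left and right. Take a Poisson process of *marks* $(z,t,U)$ of unit intensity on $\mathbb Z\times(0,\infty)\times[0,1]$. At a mark, site $z$ becomes occupied if $U\le b_z(A)$ and empty otherwise, where $A$ is the current set of particles.

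Updating the sites $1,\dots,L-1$ gives the dynamics $\eta_t$ of [2], which is reversible for $\pi_L$. We write $\eta_t^+$ and $\eta_t^-$ for the processes started from the full and empty configurations. Death rates lie between $\delta_*=1-b(1,1)$ and $1$. The total birth rate in a gap is at most $C$.

**2.3. Relaxation and mixing time.** Let $d_L(t)$ be the total variation distance between the law of $\eta_t$ and $\pi_L$, maximized over the initial state. Set $T_{\rm mix}=\inf\{t:d_L(t)\le 1/(2e)\}$. The relaxation time $T_{\rm rel}$ is the best constant in $\operatorname{Var}_{\pi_L}f\le T_{\rm rel}\,\mathcal E(f)$, where
$$\mathcal E(f)=\sum_\eta\pi_L(\eta)\sum_{z\in\eta}\big(1-b_z(\eta\cup\{0,L\})\big)\big(f(\eta)-f(\eta\setminus\{z\})\big)^2 .$$
An initial law with density at most $R$ is within $Re^{-t/T_{\rm rel}}$ of equilibrium at time $t$.

**2.4. The limiting objects.** The *free process* $\xi_t^A$ starts from a finite set $A\subset\mathbb Z$, has no frozen particles, and is updated at all sites. Its size is dominated by a Yule process, and $\emptyset$ is absorbing. Let $P_t$ be its semigroup, and put
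$$\sigma_t=\mathbb P(\xi_t^{\{0\}}\ne\emptyset),\qquad \sigma=\lim_{t\to\infty}\sigma_t .$$

A *shape* is a nonempty finite set modulo translations. Killed at $\emptyset$, the free process on shapes is symmetric for the measure $\mu(A)=\prod\lambda K(j)$, the product being over the distances $j$ between consecutive points of $A$. Note that $\mu(|A|=n)=\lambda^{n-1}$. The bottom of the spectrum of the killed process in $L^2(\mu)$ is
$$\gamma=\inf_f\frac1{\mu(f^2)}\sum_A\mu(A)\sum_{z\in A}(1-b_z(A))\big(f(A)-f(A\setminus\{z\})\big)^2,\tag{2.1}$$
where $f\not\equiv0$ is finitely supported and $f(\emptyset)=0$.

Finally, let $\nu(ds)=(s(1-s))^{-1-\rho}ds$ on $(0,1)$. Consider the self-similar fragmentation [3], without erosion, in which a mass $x$ splits into $sx$ and $(1-s)x$ at rate $x^{-\rho}\nu(ds)$. This is the continuum form of Aldous' beta-splitting model [1] with $\beta=-1-\rho$. Started from mass one, it has no fragment of positive mass left after a finite time $\zeta$. Appendix A shows that $t\mapsto\mathbb P(\zeta>t)$ is continuous and decreases strictly from $1$ to $0$.

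## 3. RESULTS

**Theorem 2.** *Let $\lambda>1$. Then $\kappa:=\lambda C_K\sigma$ is positive and, for every $t>0$,*
$$\lim_{L\to\infty}d_L(tL^\rho)=\mathbb P(\zeta>\kappa t).$$
*In particular $T_{\rm mix}\sim(t_*/\kappa)L^\rho$, where $\mathbb P(\zeta>t_*)=1/(2e)$. Moreover $T_{\rm rel}\le C$ for all $L$.*

For $\rho=1/2$ the profile is explicit. The fragmentation by heights of the normalized Brownian excursion $\mathbf e$ has dislocation measure $\nu/\sqrt{2\pi}$ [3]. Hence $\zeta$ has the law of $\max\mathbf e/\sqrt{2\pi}$, and by [5],
$$\mathbb P(\zeta>t)=2\sum_{k\ge1}(8\pi k^2t^2-1)e^{-4\pi k^2t^2}.$$

**Theorem 3.** *Let $\lambda<1$. Then $\delta_*(1-\sqrt\lambda)^2\le\gamma\le1-\lambda$, and there is $\chi\in(0,\infty)$ such that, for every $s\in\mathbb R$,*
$$\lim_{L\to\infty}d_L\big(\gamma^{-1}\log L+s\big)=1-\exp(-\chi e^{-\gamma s}).$$
*In particular $T_{\rm mix}-\gamma^{-1}\log L$ converges to a finite limit.*

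**Theorem 4.** *Let $\lambda=1$. Then $T_{\rm rel}/L^\rho\to\infty$, and hence $T_{\rm mix}/L^\rho\to\infty$. Moreover $T_{\rm rel}\le CL^{2\rho}$ and $T_{\rm mix}\le CL^{2\rho}\log L$.*

The critical bounds in [2] are $cL^\rho\le T_{\rm rel}\le CL^{1+\rho}$ and $cL^\rho\le T_{\rm mix}\le CL^{2+\rho}$. Theorem 4 improves all four, but it does not determine the critical exponent, which remains open. We treat only the exact power law $K$, and not the variants in [2, Remark 3].

**3.1. Heuristics and comments.** Let $\lambda>1$. In a long gap of length $n$, a particle is born at position $x$ at rate about $\lambda C_K\omega(x,n-x)$. With probability about $\sigma$ it founds a lasting colony, which cuts the gap for good. The gaps therefore follow the fragmentation of Section 2.4 at speed $\kappa L^{-\rho}$, and equilibrium is reached when the last long gap disappears. This refines the picture of two fronts proposed in [2]: the gaps that a front jumps over also need a time of order $L^\rho$ to fill.

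For $\lambda<1$, the full configuration breaks into isolated clusters, each dying at rate $\gamma$. Equilibrium is reached when the last cluster in the bulk dies. The difficulty is that clusters help each other, at any distance. We show that this interaction does not change the exponential rate.

## 4. MONOTONICITY

All processes use the same marks unless stated otherwise. Since $b_z(A)$ increases with $A$, inclusion between configurations is preserved. It is also preserved if we freeze particles of the larger process, or if we *confine* the smaller one by forbidding births outside some set. Frozen particles cut the system into independent parts. In particular, $\eta^-_t$ is dominated by the stationary process, and
$$d_L(t)\le\mathbb P(\eta_t^+\ne\eta_t^-).$$

We need three locality estimates, valid for all $\lambda$. Throughout, $p=\rho/2$.

**Lemma 1.** *For every $A$ and $x$,* $\ \sum_z(1+|z-x|)^p\,[b_z(A\cup\{x\})-b_z(A)]\le C$.

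*Proof.* By symmetry, consider $z=x-r$ with $r\ge1$. Let $n\le\infty$ be the distance from $x$ to the nearest particle on its left. Only $r\le n$ contributes. The nearest particle to the left of $z$ is then at distance $l\ge\max(n-r,1)$, and the bracket is at most
$$b(l,r)-b(l,\infty)\le Cr^{-1}(r^{-\rho}+l^{-\rho}).$$
The weighted sum is at most $C+Cn^{p-\rho}$. ∎

**Lemma 2.** *Suppose that $(a,a')$ is initially empty, where one endpoint may be infinite. For $R\ge1$, the probability of a birth in $[a+R,a'-R]$ before time $t$ is at most $CtR^{-\rho}$.*

*Proof.* Whenever a particle is born in the interval, move the nearer endpoint onto it. The total displacement $Y_t$ makes jumps of size $j$ at rate at most $Cj^{-1-\rho}$. Thus $\mathbb E\min(Y_t,R)\le CtR^{1-\rho}$. A birth in $[a+R,a'-R]$ forces $Y_t\ge R$. ∎

**Lemma 3.** *For finite $A$ and $y\in\mathbb Z$, the set $\mathcal D_t=\xi_t^{A\cup\{y\}}\setminus\xi_t^A$ satisfies*
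$$\mathbb E\sum_{x\in\mathcal D_t}(1+|x-y|)^p\le e^{Ct}.$$

*Proof.* The drift of the sum is at most $\sum_z(1+|z-y|)^p[b_z(\xi_t^A\cup\mathcal D_t)-b_z(\xi_t^A)]$. Add the points $x\in\mathcal D_t$ one at a time, and use $1+|z-y|\le(1+|z-x|)(1+|x-y|)$ and Lemma 1. The drift is then at most $C$ times the sum, and Gronwall's lemma applies. ∎

## 5. LOCALIZED PHASE

In this section $\lambda>1$, except in Section 5.3, where $\lambda$ is arbitrary.

**5.1. Relaxation time.** Following Liggett [11], we write the renewal process as a function of independent variables.

We have $q(j)=\int s^{j-1}m(ds)$ for a finite measure $m$ on $[0,e^{-F}]$. On $L^2(m)$, let $S$ be multiplication by $s$, and let $S'f=Sf+\langle1,f\rangle1$. Expanding the power gives $u(n)=\langle1,S'^{\,n-1}1\rangle$ for $n\ge1$. The operator $S'$ is nonnegative and is a rank-one perturbation of $S$, so it has at most one spectral value above $e^{-F}$. As $u(n)\to u_\infty>0$, it follows that $u(n)=\int s^{n-1}m'(ds)$ with $m'$ carried by $[0,e^{-F}]\cup\{1\}$. In particular,
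$$|u(n)-u_\infty|\le Ce^{-Fn}.\tag{5.1}$$
Put $\Delta_k=u(k+1)u(k-1)-u(k)^2$. Then $\Delta_1=q(2)>0$, and for $k\ge2$,
$$\Delta_k=\tfrac12\iint(ss')^{k-2}(s-s')^2\,m'(ds)\,m'(ds'),\qquad\text{so}\quad 0\le\Delta_{k+1}\le e^{-F}\Delta_k .$$
Thus $\mathbb P(X\le k)=u(k+1)/u(k)$, $k\ge0$, defines a distribution. Its weights $r_0=u(1)$ and $r_k=\Delta_k/(u(k)u(k-1))$ satisfy
$$r_j\le Ce^{-F(j-k)}r_k\qquad(j\ge k\ge0).\tag{5.2}$$

Let $X_1,X_2,\dots$ be independent copies of $X$, and cover the sites of each interval $[a,a+X_a)$. Sites $x_1<\dots<x_n$ are all uncovered with probability $\prod_i u(x_i-x_{i-1})$, where $x_0=0$. So the uncovered sites form our renewal process. Conditioning on $L$ being uncovered keeps the $X_a$ independent and imposes $X_a\le L-a$. The set $\eta$ of uncovered sites in $(0,L)$ then has law $\pi_L$.

By Cauchy–Schwarz with weights $e^{F(j-k)/2}$ and by (5.2), for any $g$ and $n$,
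$$\sum_{j\le n}r_j(g(j)-g(0))^2\le C\sum_{k<n}r_k(g(k+1)-g(k))^2 .$$
Raising $X_a$ by one can only remove the site $a+X_a$ from $\eta$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}_{\pi_L}f\le C\,\mathbb E\sum_{z\in\eta}M_z\big(f(\eta)-f(\eta\setminus\{z\})\big)^2,\qquad M_z=\#\{a:a+X_a=z\}.$$

Condition on $z\in\eta$, on the smallest $a_0$ counted by $M_z$, and on the $X_a$ with $a\le a_0$ or $a>z$. These data determine $\eta$. The remaining $X_a$ are independent and conditioned only on $X_a\le z-a$. Hence $\mathbb E[M_z\mid\eta]\le1+\sum_kr_k/r_0\le C$ when $z\in\eta$. Since death rates are at least $\delta_*$, this proves $T_{\rm rel}\le C$.

We also record that
$$\min\pi_L\ge e^{-CL},\qquad\pi_L(\text{some gap is longer than }R)\le CLe^{-FR}.\tag{5.3}$$

**5.2. The dynamics in a box.** Let $W$ be an interval of $\ell$ sites. Update only the sites of $W$, with a fixed and possibly empty configuration outside. The *reflected chain* is obtained by suppressing the death of the last particle in $W$; compare [14]. We call a suppressed jump a *rescue*.

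Identify $W$ with $\{1,\dots,\ell\}$. The reflected chain is reversible for a probability
$$\mu_W(A)\propto g(A)\,\pi_{\ell+1}(A)\quad(A\ne\emptyset),\qquad 1\le g\le\ell^4.\tag{5.4}$$
Indeed, only the weights of the first and last gaps change, and each varies by a factor of at most $\ell^2$. So $g$ is a product of a function of $\min A$ and a function of $\max A$. The corresponding factor is constant if a particle is frozen next to $W$ on that side.

**Lemma 4.** *There are $C_1,c_1>0$ with the following properties, where $T_\ell=e^{c_1\ell}$. For large $\ell$, any exterior configuration and any nonempty initial state, the reflected chain is within $e^{-\ell}$ of $\mu_W$ at all times $t\ge\ell^{C_1}$. The probability of a rescue during $[\ell^{C_1},2T_\ell]$ is at most $1/T_\ell$.*

*Proof.* Extend a function $f$ by $f(\emptyset)=f(\{1\})$, and apply Section 5.1 to $\pi_{\ell+1}$. In the Dirichlet form, replace the edge from $\{x\}$ to $\emptyset$ by the path $\{x\},\{1,x\},\{1\}$. This costs only a constant, since $\pi_{\ell+1}(\{1,x\})\ge\lambda C_K\pi_{\ell+1}(\{x\})$. By (5.4), the reflected chain has relaxation time at most $C\ell^8$. With (5.3), this gives the first claim.

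Rescues occur at rate at most one, and only from singletons. Since $\mu_W(|A|=1)\le e^{-c\ell}$, the second claim follows by a first moment bound. ∎

Write $\xi^{x,V}$ for the free process started from $\{x\}$ and confined to an interval $V$, possibly $V=\mathbb Z$. Let $V^+$ be the $\ell$-neighborhood of $V$.

**Lemma 5.** *There is $C_2$ such that, with $t_\ell=\ell^{C_2}$ and $\ell$ large,*
$$\mathbb P\big(\xi^{x,V}_{t_\ell}\ne\emptyset,\ \xi^{x,V^+}_{T_\ell}=\emptyset\big)\le e^{-c\ell}.\tag{5.5}$$
*Moreover $\sigma>0$.*

*Proof.* Let $\tau=(2\ell+1)^{C_1}$. Run the reflected chain in $W$, with empty exterior, from a singleton, and count time $0$ as a rescue. The mean number of rescues up to time $\ell^{C_1}$ is at most $2\tau$. By Lemma 4, with probability at least $1/2$ one of them is followed by a period $T_\ell$ without rescues. By the strong Markov property, some $y\in W$ therefore satisfies $\mathbb P(\xi_{T_\ell}^{y,W}\neq\emptyset)\ge1/(4\tau)$. Translation invariance and monotonicity give
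$$\mathbb P\big(\xi_{T_\ell}^{0,[-\ell,\ell]}\ne\emptyset\big)\ge1/(4\tau).\tag{5.6}$$

Let $n=\lceil4\ell\tau\rceil$, and choose $C_2$ so that $n\tau\le t_\ell$. At each time $i\tau$, $0\le i<n$, at which $\xi^{x,V}$ is nonempty, start an *attempt*. This is the free process started from the leftmost particle $y$ and confined to $[y-\ell,y+\ell]$. It is contained in $\xi^{x,V^+}$. The attempt *passes* if it is alive a time $\tau$ later.

By (5.6), the probability that $n$ attempts are made and none passes is at most $e^{-\ell}$. By Lemma 4, the probability that some attempt passes and then dies by time $T_\ell$ is at most $n/T_\ell$. This proves (5.5).

Taking $V=\mathbb Z$ gives $\sigma_{t_\ell}-\sigma_{t_{\ell+1}}\le e^{-c\ell}$. Summing and using (5.6), we get $\sigma\ge1/(4\tau)-Ce^{-c\ell}$, which is positive for large $\ell$. ∎

**5.3. Repeated cutting.** For each $n\ge2$, let $\mathcal C_n\subset\{1,\dots,n-1\}$ be a random set that is nonempty with positive probability. Cut $[0,n]$ at $\mathcal C_n$. Then cut each piece independently by the rule for its length, and continue in the same way. Let $H_n$ be the number of rounds needed for all pieces to have length one.

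Let $\mathbf s=(s_1,s_2,\dots)$ be the ranked lengths after one round, divided by $n$. It lies in the space of nonincreasing nonnegative sequences of sum at most one, which is compact for the supremum norm. We regard $\nu$ as a measure on this space by ranking $(s,1-s)$.

**Theorem 5** (Haas and Miermont [10, Th. 5], applied to the height of the tree). *Suppose that $\alpha>0$ and that, for every continuous $f$,*
$$n^\rho\,\mathbb E[(1-s_1)f(\mathbf s)]\longrightarrow\alpha\int(1-s_1)f\,d\nu.\tag{5.7}$$
*Then $H_n/n^\rho$ converges in law to $\zeta/\alpha$.*

**Lemma 6.** *Condition (5.7) holds in the following cases.*

(i) *Each $l$ belongs to $\mathcal C_n$ independently with probability $\alpha\,\omega(l+2,n-l+2)$, where $0<\alpha\le1$.*

(ii) *$\mathcal C_n$ is the configuration $\eta_h^-$ on $[0,n]$, for a fixed $h>0$. In this case $\alpha=\alpha_h:=\lambda C_K\int_0^h\sigma_t\,dt$.*

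*Proof.* In both cases $\mathbb P(\mathcal C_n\cap[j,n-j]\ne\emptyset)=O(j^{-\rho})$, by a union bound or by Lemma 2. Hence $n^\rho\,\mathbb E\min(1-s_1,\delta)=O(\delta^{1-\rho})$. It thus suffices to prove $n^\rho\,\mathbb Eg(\mathbf s)\to\alpha\int g\,d\nu$ for continuous $g$ that vanish when $s_1$ is close to $1$.

(i) The probability of a cut at distance of order $n$ from the ends, together with a second cut at distance more than $\sqrt n$ from the ends, is $O(n^{-3\rho/2})$. The contribution of the remaining configurations is asymptotic to a Riemann sum for $\alpha n^{-\rho}\int g\,d\nu$.

(ii) Call a birth *long* if it occurs at distance more than $n^{3/4}$ from all particles present. By the Yule bound, there are at most $\log^2n$ births, except with probability $o(1/n)$. As long as this bound holds, long births occur at rate $O(n^{-3\rho/4}\log^2n)$. So two long births have probability $o(n^{-\rho})$.

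Outside these events, every particle is within $o(n)$ of $0$, of $n$, or of the site $x$ of the unique long birth. Thus $g(\mathbf s)=0$ unless there is a long birth, $x/n$ lies in a fixed compact subset of $(0,1)$, and a particle near $x$ is present at time $h$. In that case $g(\mathbf s)=g(x/n)+o(1)$.

For such $x$, the first long birth occurs at $x$ during $dt$ with probability $(1+o(1))\lambda C_K\omega(x,n-x)\,dt$. Take a window of radius $\varepsilon n$ around $x$, with $\varepsilon$ small. Apply Lemma 1 to the nearest particle outside the window on each side. It shows that the particles near $0$ and $n$ change the total rate in the window by $O(n^{-p})$. By Lemma 2, the free process started from $x$ stays in the window with probability $1-o(1)$. So the window is nonempty at time $h$ with conditional probability $\sigma_{h-t}+o(1)$. Summing over $x$ and integrating over $t$ gives the claim. ∎

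**5.4. Proof of Theorem 2 (upper bound).** Fix $t>0$ and a small $\varepsilon>0$. Set
$$n=\lfloor Le^{-\sqrt{\log L}}\rfloor,\quad M=L/n,\quad\ell=\lceil\log^2L\rceil,\quad h=\varepsilon M^\rho,\quad k_0=\lfloor tL^\rho/h\rfloor .$$
Then $t_\ell=o(M^{\rho/2})$ and $T_\ell\ge L$. Define the *cells* $V_j=\mathbb Z\cap((j-\frac12)M,(j+\frac12)M]$ for $1\le j<n$.

We activate indices in rounds, starting with $0$ and $n$ active. In the round $(kh,(k+1)h]$, consider an inactive $j$ whose nearest active indices are at distances $l$ and $r$. Its *seed* is the first mark $(x,t',U)$, if there is one, such that
$$\operatorname{dist}(x,V_j^c)\ge\sqrt M,\qquad kh<t'\le(k+1)h-t_\ell,\qquad U\le b((l+2)M,(r+2)M).$$
The seed *succeeds* if $\xi^{x,V_j}$, started at time $t'$, is alive at time $t'+t_\ell$.

Given the past, different cells succeed independently, since they use disjoint sets of marks. The mean number of eligible marks is $(1+o(1))\varepsilon\lambda C_K\omega(l+2,r+2)$, uniformly in $l,r$. By Lemma 2, a seed succeeds with probability at least $\sigma-o(1)$. For large $L$, the probability of a success is thus at least
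$$\varepsilon\kappa_\varepsilon\,\omega(l+2,r+2),\qquad\text{where }\kappa_\varepsilon=(1-\varepsilon\lambda C_K)\kappa .$$
Thin the successes with independent coins to get exactly this probability, and activate the retained indices. The active indices then perform the cutting procedure of Lemma 6(i). Let $G$ be the event that all indices are active at time $t_0=k_0h$. By Theorem 5,
$$\mathbb P(G^c)\to\mathbb P(\zeta>\kappa_\varepsilon t).\tag{5.8}$$

Let $G'$ be the event that, for every successful seed of these $k_0$ rounds, $\xi^{x,V_j^+}$ stays alive until time $L$. By (5.5), $\mathbb P(G'^c)\le L^2e^{-c\ell}=o(1/L)$.

On $G'$, the process $\eta^-$ contains $\xi^{x,V_j^+}$ for every retained seed. This follows by induction on the rounds. Indeed, the neighboring active indices provide a particle within $(l+2)M$ on the left of the seed and one within $(r+2)M$ on its right. So the seed's site is occupied in $\eta^-$ just after its mark.

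It remains to couple $\eta^+$ and $\eta^-$ on $G\cap G'$. Fix a site $x$ and let $W=[x-5M,x+5M]\cap(0,L)$. From time $t_0$, run two processes in $W$:

- $\overline\eta$ starts from the full configuration and has frozen particles on both sides of $W$;
- $\underline\eta$ is the reflected chain with exterior configuration $\{0,L\}$, started from $\eta^-_{t_0}\cap W$ (or from any singleton if this set is empty).

The window $W$ contains some $V_j^+$. On $G\cap G'$ there is therefore no rescue before time $L$, and $\underline\eta\subset\eta^-\cap W\subset\eta^+\cap W\subset\overline\eta$. By Section 5.1 and Lemma 4, after a further time $t_1=(20M)^{C}=o(L^\rho)$, both processes are within $e^{-cM}$ of their equilibria, conditionally on the past at $t_0$.

These two equilibria have nearly the same marginal at $x$. To see this, let $Y$ be $0$ if $1\in W$, and the first particle of $W$ otherwise. Define $Y'$ symmetrically. By (5.3) and (5.4), under both measures $Y$ and $Y'$ are within $M$ of the ends of $W$, except with probability $e^{-cM}$. Given $Y,Y'$, site $x$ is occupied with probability
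$$u(x-Y)\,u(Y'-x)/u(Y'-Y).$$
By (5.1), this varies by $O(e^{-cM})$ over such values of $Y,Y'$.

Consequently, at time $t_0+t_1$,
$$\mathbb P(G,\ x\in\eta^+\setminus\eta^-)\le\mathbb E\big[\mathbf 1_G(\mathbf 1_{x\in\overline\eta}-\mathbf 1_{x\in\underline\eta})\big]+2\,\mathbb P(G'^c)=o(1/L).$$
Sum over $x$ and use (5.8). We obtain $\limsup_L d_L(t'L^\rho)\le\mathbb P(\zeta>\kappa_\varepsilon t)$ for all $t'>t$. Now let $\varepsilon\to0$ and $t\uparrow t'$.

**5.5. Proof of Theorem 2 (lower bound).** Fix $h>0$. Modify $\eta^-$ by freezing forever all particles present at the times $h,2h,\dots$. The new process contains $\eta^-$ and performs the cutting procedure of Lemma 6(ii). Let $k=\lceil tL^\rho/h\rceil$.

A piece of length at least two is cut in each round with probability bounded below. So if all pieces have length at most $\log^2L$ after $k$ rounds, then $H_L\le k+\log^4L$ with probability $1-o(1)$. This follows from a binomial estimate and a union bound over unit intervals.

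On the other hand, by (5.3), $\pi_L$ gives probability $o(1)$ to the existence of a gap longer than $\log^2L$. Hence
$$d_L(tL^\rho)\ge d_L(kh)\ge\mathbb P(H_L>k+\log^4L)-o(1)\longrightarrow\mathbb P(\zeta>t\alpha_h/h).$$
As $h\to\infty$, $\alpha_h/h\to\kappa$. This completes the proof of Theorem 2. ∎

## 6. DELOCALIZED PHASE

Here $\lambda<1$. We begin with the bounds on $\gamma$. Approximating the constant function in (2.1) gives $\gamma\le1-\lambda$. For the lower bound, let $\tilde f(A)=f(A\setminus\{\max A\})$. Then $\|\tilde f\|=\sqrt\lambda\,\|f\|$ in $L^2(\mu)$, so $\|f-\tilde f\|\ge(1-\sqrt\lambda)\|f\|$. Thus $\gamma\ge\delta_*(1-\sqrt\lambda)^2$.

Let $\Pi$ be the spectral projection at $\gamma$, which a priori may be zero. By the spectral theorem, for $f\in L^2(\mu)$ and each shape $A$,
$$e^{\gamma t}P_tf(A)\to\Pi f(A).\tag{6.1}$$
This applies to the constant $1$ on shapes and to $N(A)=|A|$.

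**6.1. The number of particles.** The next proof freezes a sparse subset of the particles, as the field dynamics does; see [6].

**Lemma 7.** *There is $v>1$ such that, on any interval $[0,n]$ and from any initial state,*
$$\log\mathbb E\,v^{|\eta_t|}\le C+Ce^{-ct}|\eta_0|.\tag{6.2}$$
*Moreover $\mathbb P(x\in\xi_t^A)\le Ce^{-ct}$ for all $x$ and all finite $A$.*

*Proof.* Choose $v>1$ with $\lambda v^2<1$. By Theorem 1, $C_0:=\sup_n\pi_n(v^{2|\eta|})<\infty$. Freezing all initial particles gives, for all $t$,
$$\mathbb E\,v^{2|\eta_t|}\le(v^2C_0)^{|\eta_0|+1}.\tag{6.3}$$

Fix $k$ and suppose $|\eta_0|<k$. We claim that the probability of not visiting $\emptyset$ by time $T$ tends to zero as $T\to\infty$, uniformly in $n$ and $\eta_0$. Given $\varepsilon>0$, (6.3) provides $k'$ such that, with probability at least $1-\varepsilon$, we have $|\eta_j|\le k'$ for at least half of the integers $j<T$. From each such state, $\emptyset$ is reached within unit time with probability at least $c(k')>0$. This proves the claim.

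After a visit to $\emptyset$, the process is dominated by equilibrium. By Cauchy–Schwarz and (6.3), we get $\mathbb E\,v^{|\eta_T|}\le2C_0$ for all $T\ge T(k)$.

Now start from any $\eta_0$ and freeze every $k$-th particle. The resulting parts are independent, and each has fewer than $k$ particles. For a large fixed $k$ and all $T\ge T(k)$,
$$\mathbb E\,v^{|\eta_T|}\le2C_0\,(2C_0v)^{|\eta_0|/k}\le2C_0\,v^{|\eta_0|/2}.$$
By the Markov property and Jensen's inequality, $\Lambda_j=\log\mathbb E\,v^{|\eta_{jT}|}$ satisfies $\Lambda_{j+1}\le\log(2C_0)+\Lambda_j/2$. Taking $T\in[T(k),2T(k)]$ proves (6.2) for $t\ge T(k)$. Smaller times are covered by (6.3).

Finally, dominate $\xi^A$ near $x$ by the process $\eta^+$ on an interval of length $n$ around $x$. Averaging over the position of this interval gives $\mathbb P(x\in\xi_t^A)\le\mathbb E|\eta_t^+|/(n-1)$. Use (6.2) and let $n\to\infty$. ∎

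**6.2. Decoupling.** Define
$$J(t)=\sup_{A,y}\mathbb E\,\big|\xi_t^{A\cup\{y\}}\setminus\xi_t^A\big|.$$
Adding discrepancies one at a time shows that $J(t+t')\le J(t)J(t')$ and $\mathbb E|\xi_t^A|\le|A|J(t)$. Also $e^{-t}\le J(t)\le e^{Ct}$, by Lemma 3. So there is a real number $\gamma'$ with
$$J(t)=e^{-\gamma't+o(t)},\qquad J(t)\ge e^{-\gamma't}.$$
We do not yet know that $\gamma'$ is positive.

Write $\nabla_zf(A)=f(A\cup\{z\})-f(A\setminus\{z\})$. If $|\nabla f|\le1$, then $|\nabla P_tf|\le J(t)$. Put
$$Q(A,B)=\sum_{x\in A}(1+\operatorname{dist}(x,B))^{-p}.$$

**Lemma 8.** *There are $\theta\in(0,1)$ and $\beta>\gamma'$ such that the following holds. If $|\nabla f|\le1$, and $\xi^A,\tilde\xi^B$ are independent free processes, then*
$$\big|P_tf(A\cup B)-\mathbb Ef(\xi_t^A\cup\tilde\xi_t^B)\big|\le C|A|^{1-\theta}Q(A,B)^\theta\int_0^te^{-\beta r}J(t-r)\,dr .$$

*Proof.* Apply the generator of the independent pair to $f(A\cup B)$, and subtract the result from the generator of the free process applied to $f$ at $A\cup B$. The difference has the form $\sum_ze_z\nabla_zf(A\cup B)$. Here $|e_z|\le1$ for $z\in A\cap B$. For $z\notin A$,
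$$|e_z|\le[b_z(A\cup B)-b_z(B)]+b_z(A),\tag{6.4}$$
and the same bound with $A,B$ exchanged holds for $z\notin B$. We claim that
$$\sum_z|e_z|\le CQ(A,B).$$
The sites of $A\cap B$ contribute at most $Q(A,B)$. Write $d_x=\operatorname{dist}(x,B)$.

Suppose that $z\notin A$ is at least as close to $B$ as to $A$. Then $|z-x|\ge d_x/2$ for all $x\in A$. Expand both terms of (6.4) by adding the points of $A$ one at a time. By Lemma 1, these sites contribute at most $CQ(A,B)$.

Suppose that $z$ is strictly closer to $A$. The component $(y,y')$ of $\mathbb Z\setminus B$ containing $z$ then meets $A$. Let $x,x'$ be the first and last points of $A$ in it. We have $z-y\ge d_x/2$ and $y'-z\ge d_{x'}/2$. In the exchanged form of (6.4), $B$ can be replaced by $\{y,y'\}$, ignoring infinite endpoints. By Lemma 1, this component contributes at most $C(1+d_x)^{-p}+C(1+d_{x'})^{-p}$. The claim follows.

Differentiating $r\mapsto\mathbb E\,P_{t-r}f(\xi_r^A\cup\tilde\xi_r^B)$, we see that the error to be estimated is at most
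$$C\int_0^t\mathbb E\,Q(\xi_r^A,\tilde\xi_r^B)\,J(t-r)\,dr.$$
We bound the expectation in two ways. First, the density bound of Lemma 7 gives $\mathbb E(1+\operatorname{dist}(x,\tilde\xi_r^B))^{-p}\le Ce^{-cr}$ for every $x$. By independence,
$$\mathbb E\,Q(\xi_r^A,\tilde\xi_r^B)\le C|A|J(r)e^{-cr}\le C|A|e^{-(\gamma'+c/2)r}.$$
Second, Lemma 2 gives $\mathbb E(1+\operatorname{dist}(x,\tilde\xi_r^B))^{-p}\le C(1+r)(1+d_x)^{-p}$. Add the points $y\in A$ one at a time, and use Lemma 3 with $1+d_y\le(1+|x-y|)(1+d_x)$. This yields
$$\mathbb E\,Q(\xi_r^A,\tilde\xi_r^B)\le Ce^{Cr}Q(A,B).$$
Take the geometric mean of the two bounds, with a small weight $\theta$ on the second. ∎

**6.3. The exact decay rate.** We now derive an inequality of Lasota–Yorke type for $J$.

**Proposition 1.** *We have $\gamma'=\gamma$ and $J(t)\le Ce^{-\gamma t}$. For every nonempty finite $A$,*
$$\phi(A):=\lim_{t\to\infty}e^{\gamma t}\,\mathbb P(\xi_t^A\ne\emptyset)\in(0,\infty).$$

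*Proof.* For finitely supported $f$ on shapes, $\langle f,P_tf\rangle_\mu\le C_fJ(t)$. So the spectral measure of $f$ is carried by $[\gamma',\infty)$. Such functions are dense, whence $\gamma'\le\gamma$.

Let $T$ be large, $D=e^{\varepsilon T}$ and $k=\lceil D^{p\theta/2}\rceil$, with $\varepsilon>0$ small and fixed. Given $A_0$ and $y$, set $\xi=\xi_T^{A_0}$, $\xi'=\xi_T^{A_0\cup\{y\}}$ and $\mathcal D=\xi'\setminus\xi$. Split $\xi'$ into *clusters* at the gaps longer than $D$. Call a particle *crowded* if its cluster has more than $k$ points.

If $x$ is crowded, then $[x-kD,x+kD]$ contains more than $k$ particles. Freeze particles just outside this window and apply (6.2). For small $\varepsilon$, the probability that $x$ is crowded is at most $Cv^{-k}$. By Lemma 3 with $R=e^{T^2}$,
$$\mathbb E\,\#\{x\in\mathcal D\text{ crowded}\}\le CRv^{-k}+e^{CT}R^{-p}\le e^{-cT^2}.$$

Adding the points of $\mathcal D$ one at a time, write
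$$P_tN(\xi')-P_tN(\xi)=\sum_{x\in\mathcal D}\nabla_xP_tN(E_x),\qquad x\in E_x\subset\xi'.$$
Each term is at most $J(t)$. If $x$ is not crowded, write $E_x=A\cup B$, where $A$ is the part in the cluster of $x$. Then $|A|\le k$, $\operatorname{diam}A\le kD$ and $\operatorname{dist}(A,B)>D$. By monotonicity and Lemma 8,
$$\nabla_xP_tN(E_x)\le P_tN(A\cup B)-P_tN(B)\le\Gamma(t)+CkD^{-p\theta}\int_0^te^{-\beta r}J(t-r)\,dr.$$
Here $\Gamma(t)$ is the maximum of $P_tN$ over the finitely many shapes of diameter at most $kD$. Since $\mathbb E|\mathcal D|\le J(T)$, taking the supremum over $A_0,y$ gives
$$J(T+t)\le J(T)\Gamma(t)+e^{-cT^2}J(t)+CJ(T)e^{-\varepsilon p\theta T/2}\int_0^te^{-\beta r}J(t-r)\,dr .$$

Choose $\gamma''$ with $\gamma'<\gamma''<\min(\beta,\gamma'+\varepsilon p\theta/2)$. Set $\hat\gamma=\min(\gamma,\gamma'')$ and $j(t)=e^{\hat\gamma t}J(t)$. Since $J(T)=e^{-\gamma'T+o(T)}$, we can fix $T$ so large that
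$$j(T+t)\le C_Te^{\hat\gamma t}\Gamma(t)+\tfrac14j(t)+\tfrac14\int_0^t(\beta-\hat\gamma)e^{-(\beta-\hat\gamma)r}j(t-r)\,dr.\tag{6.5}$$
By (6.1), $e^{\hat\gamma t}\Gamma(t)$ is bounded, so $j$ is bounded. Hence $\gamma'\ge\hat\gamma$, which forces $\hat\gamma=\gamma=\gamma'$. Thus $1\le j(t)\le C$.

Taking the upper limit in (6.5) now shows that $\limsup e^{\gamma t}\Gamma(t)>0$. Therefore $\Pi N\ne0$. By (6.1), $\Pi N\ge0$, so $\langle\Pi1,N\rangle_\mu=\langle1,\Pi N\rangle_\mu>0$. Thus $\phi=\Pi1$ is nonnegative and nonzero. Since $\phi=e^{\gamma t}P_t\phi$ and the chain on shapes is irreducible, $\phi$ is positive everywhere. ∎

The right-hand side in Lemma 8 is now at most $C|A|^{1-\theta}Q(A,B)^\theta e^{-\gamma t}$. Take $f(A)=\mathbf 1_{A=\emptyset}$ and let $t\to\infty$. We get
$$|\phi(A\cup B)-\phi(A)-\phi(B)|\le C|A|^{1-\theta}Q(A,B)^\theta.$$
Let $\phi_n=\phi(\{1,\dots,n\})$. Adding blocks of $n$ sites one at a time gives $|\phi_{mn}/(mn)-\phi_n/n|\le Cn^{-p\theta}$. So the limit
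$$\chi=\lim_{n\to\infty}\phi_n/n$$
exists and is finite. It is positive, because for large fixed $n$,
$$\phi_{mn}\ge\phi(\{n,2n,\dots,mn\})\ge m\big(\phi_1-Cn^{-p\theta}\big)\ge m\phi_1/2 .$$

**6.4. Proof of Theorem 3.** Fix $s$ and let $t=\gamma^{-1}\log L+s$. For fixed $D\ge1$, put $I=[D,L-D]$ and $f(A)=\mathbf 1_{A\cap I=\emptyset}$.

*Step 1: the free process.* Cut $\{0,\dots,L\}$ into blocks $B_i$ of $n$ consecutive sites, the last possibly shorter. Since $f(A\cup B)=f(A)f(B)$, repeated use of Lemma 8 gives
$$\Big|P_tf(\{0,\dots,L\})-\prod_iP_tf(B_i)\Big|\le Ce^{-\gamma s}n^{-p\theta}.\tag{6.6}$$

The process from one block is alive at time $t$ and has traveled farther than $L^{3/4}$ with probability $o(1/L)$. To see this, consider the convex hull of the visited sites. It grows by jumps at a bounded rate, so more than $L^{1/4}$ jumps have probability $o(1/L)$. Jumps longer than $L^{1/2}$ occur at rate at most $CL^{-\rho/2}$, and only while the process is alive. The probability of such a jump followed by survival is at most
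$$CL^{-\rho/2}\int_0^tnJ(r)J(t-r)\,dr=o(1/L).$$

Therefore $1-P_tf(B_i)=(\phi_ne^{-\gamma s}+o(1))/L$ for all but $O(L^{3/4})$ blocks, and it is $O(1/L)$ for the others. Letting $L\to\infty$ and then $n\to\infty$ in (6.6), we obtain
$$P_tf(\{0,\dots,L\})\to\exp(-\chi e^{-\gamma s}).$$

*Step 2: the frozen particles.* Start the free process from $\{0,\dots,L\}$ and suppress deaths at $0$ and $L$. Its trace on $(0,L)$ is $\eta^+$. By Duhamel's formula, Proposition 1 and Lemma 3,
$$|\mathbb Ef(\eta_t^+)-P_tf(\{0,\dots,L\})|\le\int_0^t\sum_{z\in\{0,L\}}\sup|\nabla_zP_rf|\,dr\le C\int_0^\infty\min(e^{-\gamma r},e^{Cr}D^{-p})\,dr .$$
The right-hand side tends to zero as $D\to\infty$. By Theorem 1, $\pi_L(\eta\cap I\ne\emptyset)\le CD^{-\rho}$. Testing on the event $\{\eta\cap I\ne\emptyset\}$ proves the lower bound on $d_L(t)$.

*Step 3: the boundary.* For the upper bound we use
$$d_L(t)\le\mathbb P(\eta_t^+\cap I\ne\emptyset)+\sum_{x\notin I}\mathbb P(x\in\eta_t^+\setminus\eta_t^-).$$
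It suffices to show that each term of the sum tends to zero for fixed $D$. Let $x<D$, the other side being symmetric, and fix $n>x$. Bound $\eta^+$ above by freezing a particle at $n$. Bound $\eta^-$ below by confining it to $[1,n]$ and removing the particle at $L$. These two finite chains do not depend on $L$, and $t\to\infty$. Hence
$$\limsup_L\mathbb P(x\in\eta_t^+\setminus\eta_t^-)\le\frac{Z_xZ_{n-x}}{Z_n}-Z_x\frac{\sum_{j\le n-x}Z_j}{\sum_{j\le n}Z_j}.$$
By Theorem 1, this tends to zero as $n\to\infty$. Letting $D\to\infty$ finishes the proof. ∎

## 7. THE CRITICAL POINT

Let $\lambda=1$. We prove Theorem 4.

*The lower bound.* First, $\sigma=0$, as in [8]. Indeed, consider the chain on shapes with the death of the singleton suppressed. The total conductance between $\{|A|=n-1\}$ and $\{|A|=n\}$ is at most $n$. By the Nash-Williams criterion this chain is recurrent, so the free process dies out. Hence $\alpha_h/h\to0$ as $h\to\infty$.

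Let $E_\delta$ be the event that some gap has length at least $(1-\delta)L$. For $\delta<1/2$ and large $L$, Theorem 1 gives
$$\pi_L(E_\delta)=\sum_{i+j\le\delta L}\frac{Z_iK(L-i-j)Z_j}{Z_L}\asymp\delta^{2\rho}.$$
Fix $\delta$ so that $\pi_L(E_{2\delta})\le1/4$ for large $L$.

Start from a configuration in $E_\delta$ and freeze all particles at times $0,h,2h,\dots$. Follow the long gap, keeping its longest piece in each round. By Lemma 6(ii) with $f=1$, it loses on average at most $C\alpha_hL^{1-\rho}$ per round while it is longer than $L/2$. Fix $t>0$ and let $k=\lfloor tL^\rho/h\rfloor$. Markov's inequality and monotonicity give
$$\mathbb P(\eta_{kh}\notin E_{2\delta})\le Ct\alpha_h/(h\delta)\le1/2,$$
if $h$ is large and then $L$ is large. For the stationary process this implies
$$\tfrac12\pi_L(E_\delta)\le\mathbb P(\eta_0\in E_\delta,\ \eta_{kh}\in E_{2\delta})\le\tfrac14\pi_L(E_\delta)+e^{-kh/T_{\rm rel}}.$$
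So $\liminf T_{\rm rel}/L^\rho\ge ct$, with $c$ independent of $t$. Since $t$ is arbitrary and $T_{\rm mix}\ge T_{\rm rel}$, the lower bounds follow.

*The relaxation time.* We use the paths of [2, Sec. 7] with weights. Join $\eta$ to $\eta'$ by replacing the coordinates from left to right. Let $w(j)=L^\rho+j^2L^{-\rho}$, so that $\sum_{j\ge0}1/w(j)\le C$. Give a removal at $z$ the weight $w(|\eta\cap(0,z)|)$, and a creation at $z$ the weight $w(|\eta'\cap(z,L)|)$. By Cauchy–Schwarz, $(f(\eta)-f(\eta'))^2$ is at most $C$ times the weighted sum of squared increments along the path.

By reflection and exchange of $\eta,\eta'$, it suffices to consider removals. Fix a configuration $A\ni z$, and let $y$ be the particle preceding $z$. Consider the pairs $(\eta,\eta')$ whose path removes $z$ from $A$. The sum of $\pi_L(\eta)\pi_L(\eta')w$ over these pairs, divided by $\pi_L(A)$, equals
$$\frac{Z_z\,\pi_z(w(|\eta|))}{Z_L\,K(z-y)}\sum_{x=z+1}^LK(x-y)Z_{L-x}.$$
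By Theorem 1, $\pi_z(|\eta|^2)\le2(Z*Z*Z)_z/Z_z\le Cz^{2\rho}$, and the last sum is at most $C(z-y)^{-\rho}(L-y)^{\rho-1}$. The whole expression is thus at most
$$CL^\rho\,(z/L)^{\rho-1}(z-y)(L-y)^{\rho-1}\le CL^{2\rho}.$$
For the last inequality, use $z-y\le z$ if $z\le L/2$, and $z-y\le L-y$ otherwise. Hence $T_{\rm rel}\le CL^{2\rho}$.

*The mixing time.* Since $\pi_L(\emptyset)\ge cL^{-2}$, the process $\eta^-$ is within $L^{-3}$ of equilibrium after a time $CL^{2\rho}\log L$.

For $\eta^+$, freeze all particles and release them in stages $j=\lceil\log_2L\rceil-1,\dots,0$. In stage $j$, only the sites $\lfloor iL2^{-j}\rfloor$, $0\le i\le2^j$, remain frozen. At most one particle is released in each interval between these sites. Equilibrium conditioned on the presence of that particle has density at most $CL$. So a stage of length $C(L2^{-j})^{2\rho}\log L$ adds an error of at most $L^{-4}$ per interval.

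There are $O(L)$ intervals in all, and the stage lengths sum to $O(L^{2\rho}\log L)$. At that time $\eta^+$ is contained in a configuration whose law is within $CL^{-3}$ of $\pi_L$. Thus
$$d_L\le\sum_x[\mathbb P(x\in\eta^+)-\mathbb P(x\in\eta^-)]\le CL^{-2}.\qquad∎$$

## APPENDIX A. ON THE LAW OF THE EXTINCTION TIME

We use three known facts about the fragmentation $(X_i(t))_{i\ge1}$.

- The time $\zeta$ has moments of all orders [9, Prop. 14].
- By self-similarity [3], $(\zeta-t)^+=\sup_iX_i(t)^\rho\zeta_i$, where the $\zeta_i$ are independent copies of $\zeta$, independent of the past.
- The tagged fragment $X_*(t)$ is a size-biased pick among the $X_i(t)$. It is a continuous time change of $e^{-Y}$, where $Y$ is a driftless subordinator, and its lifetime is $\int_0^\infty e^{-\rho Y_r}dr$ [3].

The third fact shows that $\zeta>0$ almost surely. It also shows that $\zeta$ is unbounded, since $\mathbb P(Y_r\le1)>0$ for all $r$. The first fact gives, for any masses $x_i$ of sum at most one and any $r>0$,
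$$\sum_i\mathbb P(x_i^\rho\zeta>r)\le r^{-1/\rho}\,\mathbb E\zeta^{1/\rho}<\infty.\tag{A.1}$$

*Full support.* Let $t_0$ be the minimum of the support of $\zeta$. A fragment larger than $2/3$ splits with a proportion in $[1/3,2/3]$ at a rate bounded below. So for every $t>0$, all fragments at time $t$ are at most $2/3$ with positive probability. By self-similarity and (A.1), $t_0\le t+(2/3)^\rho(t_0+\varepsilon)$ for all $t,\varepsilon>0$. Hence $t_0=0$.

For $t<t'$ we have
$$\mathbb P(t<\zeta\le t')=\mathbb E\Big[\mathbf 1_{\zeta>t}\prod_i\mathbb P\big(X_i(t)^\rho\zeta_i\le t'-t\mid X(t)\big)\Big].$$
Each factor is positive, and by (A.1) so is the product. This probability is therefore positive.

*No atoms.* Let $\mathcal A$ be the countable set of atoms of $\zeta$, and suppose $t_1\in\mathcal A$. Fix $t<t_1$. By (A.1), the supremum in the self-similarity relation is attained when it is positive. So, with positive probability, some $X_i(t)^\rho$ equals $(t_1-t)/a$ for some $a\in\mathcal A$. The same then holds for $X_*(t)^\rho$.

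But $X_*^\rho$ is a monotone pure-jump function, so its derivative vanishes almost everywhere. It therefore meets each line $t\mapsto(t_1-t)/a$ in a set of Lebesgue measure zero. Fubini's theorem gives a contradiction. ∎
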